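# A short proof of Oshima's $E_8$ classification of spectral types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima proved that every non-rigid irreducibly realizable spectral type is equivalent, under confluence, unfolding and Harnad duality, to a unique $E_8$-fundamental type. He also proved that this type has strictly larger order than every other fundamental type in its class. We give a short proof of both statements. The classification follows from one identity, obtained by two reflections. The order inequality follows from positivity of roots, without computing the representative.

## 1. The theorem

A *spectral type* $\mathbf m=(m_{j\nu})$ is a tuple of $p$ partitions, called *rows*, of a positive integer $n=\operatorname{ord}\mathbf m$. We ignore the arrangement of rows and entries, zero entries, and trivial rows $[n]$. The type is *ordered* if it is written with nonincreasing rows. Its index of rigidity is
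$$\operatorname{idx}\mathbf m=\sum m_{j\nu}^2-(p-2)n^2 .$$

An ordered type is *fundamental* if
$$m_{11}+\dots+m_{p1}\le (p-2)n \tag{1}$$
and, when $\operatorname{idx}\mathbf m=0$, its entries have greatest common divisor $1$. It is *$E_8$-fundamental* if, in addition, it has exactly three nontrivial rows, one with two nonzero entries and another with three. Write $\mathcal F$ and $\mathcal F^{E_8}$ for these two sets. Write $\mathcal P$ for the set of types of irreducible Fuchsian systems on $\mathbb P^1$, and $\mathbf 1$ for the type of $u'=0$.

The type of a system with unramified irregular singularities is a tuple of partitions with specified refinement relations. *Unfolding* forgets such relations, and *confluence* imposes them. Two types of irreducible systems are *equivalent*, written $\sim$, if they are connected by scalar gauge transformations, Möbius transformations, confluences, unfoldings and Harnad duality (the Laplace transformation).

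**Theorem** (Oshima [O, Theorem 3.1]).

1. *Every $\mathbf m\in\mathcal F$ is equivalent to exactly one $\mathbf n\in\mathcal F^{E_8}$.*
2. *If $\mathbf m\ne\mathbf n$, then $\operatorname{ord}\mathbf n>\operatorname{ord}\mathbf m$.*

*Consequently, $\mathcal F^{E_8}\cup\{\mathbf 1\}$ is a complete set of representatives for the types of irreducible systems with regular or unramified irregular singularities.*

### Previous work

The classification under middle convolution alone is due to Katz [Kz] and Crawley-Boevey [CB]. The problem for $\sim$ was posed by Kawakami and solved in [O], which to my knowledge contains the only earlier proof.

That proof has two long computations.

- Invariance under Harnad duality [O, §3.2] is proved by following a chain of middle convolutions of unbounded length, with patterns of periods four and two.
- The order inequality [O, §4.1] is deduced from an explicit determination of a complete Katz reduction. There are six families of outcomes, and several dozen inequalities are checked to show that they are fundamental.

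### What is new

The theorem, the maps $\mathcal S$ and $\mathcal T$ below, and the use of the Weyl orbit of $\mathcal T\mathbf m$ as an invariant are Oshima's. This paper removes both computations.

- **Invariance.** One identity (Lemma 1) puts $\mathcal T\mathbf m$ in a form visibly symmetric under Harnad duality.
- **The order inequality.** We regard $\mathcal T$ as an embedding of root lattices and examine the images of the simple roots (§5). There are two cases, according to whether the central root has image of order zero. No Katz reduction is computed.

We use the definitions of [O], but none of the results proved there. The explicit formulas of [O, §4] are not needed and are not reproved.

Lemma 1 comes from the classical action of $W(E_N)$ on the Picard lattice of a blown-up $\mathbb P^1\times\mathbb P^1$. It expresses a pair of elementary transformations, and the Laplace transformation exchanges the two rulings. For this viewpoint on linear equations see Rains [R1, R2]. The proof itself uses no geometry.

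## 2. Standard background

### Root lattices

Fix $p$ row lengths. An *array* $\mathbf x=(x_{j\nu})$ consists of $p$ rows of integers of these lengths, all with the same sum $\operatorname{ord}\mathbf x$. Arrays form a lattice with bilinear form
$$(\mathbf x|\mathbf y)=\sum x_{j\nu}y_{j\nu}-(p-2)\operatorname{ord}\mathbf x\,\operatorname{ord}\mathbf y .$$
Thus $(\mathbf m|\mathbf m)=\operatorname{idx}\mathbf m$.

This is the root lattice of a star-shaped Kac–Moody root system [CB]. Let $\varepsilon_i$ be the unit vector at the position $i=(j,\nu)$. The simple roots are
$$\alpha_0=\sum_j\varepsilon_{j,1},\qquad \alpha_{j\nu}=\varepsilon_{j,\nu+1}-\varepsilon_{j,\nu}.$$
They have norm $2$. Consecutive members of a chain $\alpha_0,\alpha_{j1},\alpha_{j2},\dots$ have product $-1$, and all other pairs are orthogonal. Every array has the expansion
$$\mathbf x=(\operatorname{ord}\mathbf x)\,\alpha_0+\sum_{j,\nu}t_{j\nu}\,\alpha_{j\nu},\qquad t_{j\nu}=\sum_{\kappa>\nu}x_{j\kappa}. \tag{2}$$

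The Weyl group is generated by the reflections $s_\alpha\mathbf x=\mathbf x-(\mathbf x|\alpha)\alpha$ in the simple roots. A *real root* is a Weyl translate of a simple root, and its reflection also lies in the Weyl group.

The reflections in the $\alpha_{j\nu}$ permute entries within rows. The reflection $s_{\alpha_0}$, called *middle convolution*, subtracts $\sum_jx_{j1}-(p-2)\operatorname{ord}\mathbf x$ from the first entry of each row. In particular, an ordered fundamental type satisfies $(\mathbf m|\alpha)\le0$ for every simple $\alpha$, even after zeros or trivial rows are appended.

We use two textbook facts [Kac, §1.3 and Proposition 3.12].

**(K1)** The simple-root coefficients of a real root are all nonnegative or all nonpositive.

**(K2)** If $(\mathbf x|\alpha)\le0$ for all simple $\alpha$, then $w\mathbf x-\mathbf x$ has nonnegative coefficients for every $w$ in the Weyl group. Hence $\operatorname{ord}w\mathbf x\ge\operatorname{ord}\mathbf x$, and an orbit contains at most one such $\mathbf x$.

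### The equivalence relation

The following known facts translate the problem into combinatorics. They are also the starting point of [O, §2].

**(D1)** A type with refinement relations is irreducibly realizable if and only if its unfolding is [H1, H2]. So we may work in $\mathcal P$. Gauge and Möbius transformations do not change the unfolded type.

Harnad duality [Ha, Y] applies to systems of Poincaré rank at most one at infinity that are regular singular elsewhere. It takes irreducible systems of order greater than one to irreducible systems. On unfolded types it is the move
$$\bigl(a,\ \xi,\ [n-c_1,\eta_1],\dots,[n-c_l,\eta_l]\bigr)\ \longleftrightarrow\ \bigl(c,\ \eta,\ [\hat n-a_1,\xi_1],\dots,[\hat n-a_k,\xi_k]\bigr). \tag{H}$$
Here $a=[a_1,\dots,a_k]$ and $c=[c_1,\dots,c_l]$ are partitions of $n$ and $\hat n$. Each $\xi_i$ is a partition of $a_i$, each $\eta_j$ is a partition of $c_j$, and $\xi,\eta$ are their concatenations. Zero entries and trivial rows are allowed. Thus $\sim$ is the equivalence relation on $\mathcal P$ generated by (H).

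**(D2)** We have $\mathcal F\subset\mathcal P$. *Katz reduction* repeatedly orders the rows and applies $s_{\alpha_0}$ to lower the order. It takes any $\mathbf m\in\mathcal P$ to $\mathbf 1$ if $\operatorname{idx}\mathbf m>0$, and to a fundamental type otherwise [Kz, DR, CB]. It preserves the equivalence class, because a middle convolution is a composite of two moves (H) [Y].

## 3. The invariant

Let $E$ be the lattice of finitely supported arrays with three rows, of lengths $2$, $3$ and $\infty$. Let $W$ be its Weyl group, and write $\mathbf x\approx\mathbf y$ if $\mathbf y\in W\mathbf x$. Facts (K1) and (K2) hold in $E$, since each instance involves only finitely many positions.

For integers $u,v$ and a finite integer sequence $\mu$ with sum $2u+2v$, put
$$\langle u,v;\mu\rangle=\bigl([u+v,u+v],\ [u+v,u,v],\ \mu\bigr)\in E .$$
Its norm is $\sum\mu_i^2-2uv$. Up to $\approx$, we may exchange $u$ and $v$, permute $\mu$, and delete zeros from $\mu$.

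**Lemma 1** (flips). *For even $l$,*
$$\langle u,v;\ c_1,\dots,c_l,\mu\rangle\approx\Bigl\langle u,\ v+\tfrac l2u-\sum c_i;\ u-c_1,\dots,u-c_l,\mu\Bigr\rangle .$$

*Proof.* It suffices to flip two entries $a,b$ at a time. Put $s=u+v$. Apply middle convolution to $\langle u,v;a,b,\mu\rangle$ at the entries $s,s,a$ of its three rows, and then at the entries $s,s-a,b$. The first step subtracts $a$ and the second subtracts $b$. Therefore
$$\langle u,v;a,b,\mu\rangle\approx\bigl([s-a,s-b],\ [s-a-b,u,v],\ \mu\bigr). \tag{3}$$
Applied to $\langle u,s-a-b;\,u-a,u-b,\mu\rangle$, formula (3) gives $([s-b,s-a],[v,u,s-a-b],\mu)$. The two results differ only by permutations within rows. ∎

For an array $\mathbf x$ of order $n$ with an even number $p$ of rows $x_1,\dots,x_p$, define
$$\mathcal T\mathbf x=\bigl\langle n,\ (\tfrac p2-1)n;\ x_1,\dots,x_p\bigr\rangle .$$
To apply $\mathcal T$ to a spectral type, first add a trivial row if necessary.

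**Lemma 2.**

(a) *For fixed row lengths, $\mathcal T$ is linear and injective, preserves the bilinear form, and sends simple roots to real roots.*

(b) *For $\mathbf m\in\mathcal P$, the orbit $W\mathcal T\mathbf m$ depends only on the equivalence class of $\mathbf m$. Hence so does $\operatorname{idx}\mathbf m$.*

(c) *If a spectral type $\mathbf m$ lies in $E$, then $\mathcal T\mathbf m\approx\mathbf m$.*

*Proof.* (a) Linearity and injectivity are clear. The norm of $\mathcal T\mathbf x$ is $\sum x_{j\nu}^2-(p-2)n^2=(\mathbf x|\mathbf x)$. Each $\mathcal T\alpha_{j\nu}$ is a simple root in the third row. Finally, flipping all $p$ entries equal to $1$ gives
$$\mathcal T\alpha_0\approx\langle1,-1;0\rangle=([0,0],[0,1,-1],0),$$
which is the negative of a simple root.

(b) Rearranging $\mathbf m$ or inserting zeros does not change the orbit. Neither does adding two trivial rows, since $\langle n,v+n;n,n,\mu\rangle\approx\langle n,v;\mu\rangle$. So the orbit depends only on the spectral type.

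Now let $\mathbf m$ be the left side of (H). We may assume that $k$ and $l$ are even, since appending $a_i=0$ or $c_j=0$ only adds zeros and trivial rows. By Lemma 1,
$$\mathcal T\mathbf m\approx\bigl\langle n,\tfrac l2n;\ n-c_1,\dots,n-c_l,\ a,\xi,\eta\bigr\rangle\approx\langle n,\hat n;\ c,a,\xi,\eta\rangle .$$
Up to $\approx$, the last expression is symmetric under $(n,a,\xi)\leftrightarrow(\hat n,c,\eta)$. So both sides of (H) give the same orbit.

(c) Write $\mathbf m=([a,b],[c,d,e],\mu)$, where $n=a+b=c+d+e$, and add the row $[n]$. Apply four flips and then (3). For each flip we underline the number playing the role of $u$ and the two entries flipped:
$$
\begin{aligned}
\mathcal T\mathbf m&\approx\langle \underline n,n;\ \underline{n,a},b,c,d,e,\mu\rangle\\
&\approx\langle n,\underline b;\ \underline{b,b},c,d,e,\mu\rangle\\
&\approx\langle a,\underline b;\ \underline{c,d},e,\mu\rangle\\
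&\approx\langle \underline e,b;\ \underline{e,b-c},b-d,\mu\rangle\\
&\approx\langle e,c;\ a-d,b-d,\mu\rangle\\
&\approx([b,a],[d,e,c],\mu)\approx\mathbf m .\qquad∎
\end{aligned}
$$

## 4. Existence and uniqueness

First note that
$$\text{every fundamental type lying in }E\text{ is }E_8\text{-fundamental.} \tag{4}$$
Indeed, in ordered form it satisfies $m_{11}+m_{21}+m_{31}\le n$, so no row is trivial. Since $m_{11}\ge n/2$, we have $m_{21}<n/2$. Thus the second row has three nonzero entries.

**Existence.** Let $\mathbf m\in\mathcal F$ have order $n$ and rows $m_1,\dots,m_p$. Apply (H) with $a=\xi=[n]$, $c_j=n$ and $\eta_j=m_j$. This gives
$$\mathbf m\sim\mathcal S\mathbf m:=\bigl([(p-1)n,n],\ [\underbrace{n,\dots,n}_{p}],\ [m_1,\dots,m_p]\bigr).$$
Since $\mathcal S\mathbf m$ has three rows, $\mathcal S^2\mathbf m$ lies in $E$. Its index equals $\operatorname{idx}\mathbf m\le0$. Its Katz reduction therefore ends at a fundamental type $\mathbf n$, which still lies in $E$. Then $\mathbf n\sim\mathbf m$, and $\mathbf n\in\mathcal F^{E_8}$ by (4).

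**Uniqueness.** Suppose $\mathbf m\sim\mathbf n\in\mathcal F^{E_8}$, and write $\mathbf n$ as an ordered array in $E$. Lemma 2(b) and (c) give
$$\mathcal T\mathbf m\approx\mathcal T\mathbf n\approx\mathbf n. \tag{5}$$
By (K2), this determines $\mathbf n$.

This proves part 1. The last assertion of the theorem follows by unfolding and applying (D2). The type $\mathbf 1$ has index $2$, so it is not equivalent to a fundamental type. ∎

*Example.* For the Garnier type $\mathbf m=11,11,11,11,11$, one flip and (3) give the representative:
$$\mathcal T\mathbf m\approx\langle2,4;2,1^{10}\rangle\approx\langle2,3;1^{10}\rangle\approx([4,4],[3,3,2],[1^8]).$$

## 5. The order inequality

We need three observations about real roots of $E$.

**(R1)** *A real root of positive order has nonnegative entries.* Permute its row so that a given entry comes after all other nonzero entries, and not first. That entry is then a coefficient in (2), so (K1) applies.

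**(R2)** *A real root of order zero is $\varepsilon_i-\varepsilon_{i'}$, for two positions $i,i'$ in one row.* Indeed, its row sums vanish and the squares of its entries sum to $2$. We say that the root *involves* $i$ and $i'$. Its product with an array $\mathbf y$ is $y_i-y_{i'}$.

**(R3)** *Orthogonal real roots of order zero involve no common position.* This is immediate from (R2).

Let $\mathbf m\in\mathcal F$ have order $n$, and let $\mathbf n\in\mathcal F^{E_8}$ be its representative. **Assume that $\operatorname{ord}\mathbf n\le n$.** We must show that $\mathbf m=\mathbf n$.

Write $\mathbf m$ in ordered form. After appending trivial rows and zeros, it has an even number $p\ge4$ of rows, all of the same length $q\ge4$. Let $Q$ be the lattice of arrays of this shape. From now on, $\alpha_0$ and $\alpha_{j\nu}$ denote the simple roots of $Q$.

### Choosing an embedding

**Lemma 3.** *There is $w\in W$ such that $\iota=w\mathcal T:Q\to E$ satisfies $\operatorname{ord}\iota\mathbf m\le n$, and $\operatorname{ord}\iota\alpha\ge0$ for every simple root $\alpha$ of $Q$.*

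*Proof.* We use the usual minimization argument. Let $\mathbf r\in Q$ have all rows equal to $[q,q-1,\dots,1]$. Then
$$(\mathbf r|\alpha_{j\nu})=-1,\qquad(\mathbf r|\alpha_0)=q\Bigl(p-(p-2)\frac{q+1}2\Bigr)<0 .$$
Thus $\mathbf r\in\mathcal F$. By (5) applied to $\mathbf r$, and (K2), every element of $W\mathcal T\mathbf r$ has positive order.

By (5) and our assumption, there are maps $\iota=w\mathcal T$ with $\operatorname{ord}\iota\mathbf m\le n$. Among them choose one minimizing $\operatorname{ord}\iota\mathbf r$.

Suppose that $\operatorname{ord}\iota\alpha<0$ for some simple $\alpha$. By Lemma 2(a), $\iota\alpha$ is a real root, so $\iota'=s_{\iota\alpha}\iota$ is again of the form $w'\mathcal T$. Moreover,
$$\operatorname{ord}\iota'\mathbf x=\operatorname{ord}\iota\mathbf x-(\mathbf x|\alpha)\operatorname{ord}\iota\alpha .$$
Since $(\mathbf m|\alpha)\le0$ and $(\mathbf r|\alpha)<0$, we get $\operatorname{ord}\iota'\mathbf m\le n$ and $\operatorname{ord}\iota'\mathbf r<\operatorname{ord}\iota\mathbf r$. This contradicts the choice of $\iota$. ∎

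Put $\beta_0=\iota\alpha_0$ and $\beta_{j\nu}=\iota\alpha_{j\nu}$. These are real roots of $E$ with the same mutual products as the simple roots of $Q$. With $t_{j\nu}=\sum_{\kappa>\nu}m_{j\kappa}$, expansion (2) gives
$$n\ \ge\ n\operatorname{ord}\beta_0+\sum_{j,\nu}t_{j\nu}\operatorname{ord}\beta_{j\nu}. \tag{6}$$
Every term on the right is nonnegative. Hence $\operatorname{ord}\beta_0$ is $0$ or $1$.

### The case $\operatorname{ord}\beta_0=0$ is impossible

Write $\beta_0=\varepsilon_{i_0}-\varepsilon_{i_1}$. The roots $\beta_{j1}$ are mutually orthogonal, and each has product $-1$ with $\beta_0$. So each of them that has order zero involves exactly one of $i_0,i_1$, and by (R3) no two involve the same one. We can therefore relabel the rows of $\mathbf m$ so that:

- $\operatorname{ord}\beta_{j1}>0$ for all $j\ge3$;
- if $\operatorname{ord}\beta_{11}=0$, then $\beta_{11}$ does not involve $i_0$.

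Let $k\ge1$ be the least index with $\operatorname{ord}\beta_{1k}>0$. If there is none, put $k=q$, so that $t_{1k}=0$. We claim that there are distinct positions $i_0,i_1,\dots,i_k$ in one row such that
$$\beta_{1\nu}=\varepsilon_{i_\nu}-\varepsilon_{i_{\nu+1}}\qquad(1\le\nu<k).$$
Argue by induction along the chain $\beta_0,\beta_{11},\beta_{12},\dots$. The root $\beta_{1\nu}$ involves none of $i_0,\dots,i_{\nu-1}$: for $\nu=1$ this holds by our labelling, and for $\nu>1$ by (R3). Its product with its predecessor $\varepsilon_{i_{\nu-1}}-\varepsilon_{i_\nu}$ is $-1$, so it has the claimed form.

Now fix $j\ge3$. By (R1), the entries of $\beta_{j1}$ are nonnegative. Its entry at $i_1$ is at least $1$, since $(\beta_0|\beta_{j1})=-1$. Its entries at $i_1,\dots,i_k$ are equal, since it is orthogonal to $\beta_{11},\dots,\beta_{1,k-1}$. Summing that row gives
$$\operatorname{ord}\beta_{j1}\ge k\qquad(j\ge3).$$

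Inequality (1) says precisely that
$$\sum_{j\ge3}t_{j1}=\sum_{j\ge3}(n-m_{j1})\ge m_{11}+m_{21}.$$
Hence (6) yields
$$n\ \ge\ k(m_{11}+m_{21})+t_{1k}\ >\ (m_{11}+\dots+m_{1k})+t_{1k}\ =\ n,$$
a contradiction.

### The case $\operatorname{ord}\beta_0=1$ forces $\mathbf m=\mathbf n$

By (R1), $\beta_0$ has exactly one nonzero entry in each of its three rows. By (6), $\operatorname{ord}\beta_{j\nu}=0$ whenever $t_{j\nu}>0$.

Suppose that row $j$ of $\mathbf m$ has $n_j\ge2$ nonzero entries. Then $\beta_{j1},\dots,\beta_{j,n_j-1}$ all have order zero. Consecutive ones are not orthogonal, so all of them are supported in a single row $R_j$ of $E$. They are linearly independent and have row sum zero, so $R_j$ has length at least $n_j$.

Since $(\beta_0|\beta_{j1})\ne0$, the root $\beta_{j1}$ involves the unique position of $R_j$ at which $\beta_0$ is nonzero. By (R3), distinct nontrivial rows $j$ therefore give distinct rows $R_j$.

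Thus the nontrivial rows of $\mathbf m$ fit into distinct rows of lengths $2$, $3$ and $\infty$. In other words, $\mathbf m$ can be written as an array in $E$. By (4), $\mathbf m\in\mathcal F^{E_8}$, and the uniqueness in part 1 gives $\mathbf m=\mathbf n$. This proves part 2 and completes the proof of the theorem. ∎
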